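\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\trim}{trim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\kzmC}{\textsc{$(k,z,m)$-Robust Clustering}}
\newcommand{\kztC}{\textsc{$(k,z,t)$-Robust Clustering}}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\title{Coresets for Robust Clustering by Pairing Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

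\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Huang, Jiang, Lou and Wu that $k$-clustering with $m$ outliers in $\R^d$ has $\eps$-coresets of size $O(m)+\poly(k/\eps)$. The construction sets aside the outliers of an approximate solution and then repeats one step: pair up cheap points of the same cluster, and move weight inside each pair in a random direction. The analysis needs no ring decomposition, VC theory, chaining or dimension reduction. Its only outside ingredient is Hoeffding's inequality. For $z$-th powers of distances with $z$ fixed, the size is $O(m)+\tilde O(k\eps^{-2z-2})$, compared with $O(m)+\tilde O(k^3\eps^{-3z-2})$ in the original theorem.
\end{abstract}

\section{Introduction}

We give an elementary construction and analysis of small coresets for Euclidean clustering with outliers.

\paragraph{Robust Clustering}
A few remote points can dominate the $k$-median or $k$-means objective. The model of~\cite{CKMN01} deals with this by letting a solution ignore $m$ points. For a dataset $P\subset\R^d$ and an exponent $z\ge1$, \kzmC{} asks for a set $C$ of $k$ centers that minimizes
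\[
\cost_z^{(m)}(P,C):=\min_{L\subseteq P,\ |L|=m}\ \sum_{x\in P\setminus L}\dist(x,C)^z .
\]

\paragraph{Coresets}
An $\eps$-coreset is a weighted subset of $P$ on which every $C$ has the same cost as on $P$, up to a factor $1\pm\eps$. Huang, Jiang, Lou and Wu~\cite{HJLW23} constructed coresets of size $O(m)+2^{O(z\log z)}\tilde O(k^3\eps^{-3z-2})$ and showed that $\Omega(m)$ points are needed. For fixed $z$, the second term was later reduced to $\tilde O(k^2\eps^{-2z-2})$~\cite{HLLW25} and then to $\tilde O(k\eps^{-2z-2})$~\cite{HJLW25}. The optimal size is now known up to logarithmic factors~\cite{HLW26}, and its second term is at most $\tilde O(k\eps^{-z-2})$.

\paragraph{Existing Proofs}
These proofs split the data into several kinds of pieces, each with its own argument. In~\cite{HJLW23} the pieces are the rings and groups of~\cite{BCJ22}. Rings are treated with VC theory, and groups with a case analysis that depends on $C$. The dimension is then removed by terminal embeddings~\cite{NN19} and iterative size reduction~\cite{BJKW21}. The proof in~\cite{HLLW25} refines this framework, while~\cite{HJLW25,HLW26} use a different decomposition together with chaining. The reductions of~\cite{JL25} are more modular, but they need a coreset construction for ordinary clustering, and they multiply $m$ by factors that depend on $k$ and $\eps$. This raises a question: can the theorem be proved directly, without any of this machinery?

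\subsection{Our contributions}

We show that it can.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
Given $n$ points in $\R^d$ and a constant-factor approximate solution with $O(k)$ centers and $O(m)$ outliers, one can compute in $O(nkd)$ time a weighted subset of size $O(m)+(2z)^{O(z)}\tilde O(k\eps^{-2z-2})$ that is, with probability at least $0.9$, an $\eps$-coreset for \kzmC.
\end{theorem}

The formal version contains the main theorem of~\cite{HJLW23}, including its exact outlier term, its dependence on $z$, and its guarantee for all $t\le m$ outliers at once (Remark~\ref{rem:main}). The contribution is the proof. For fixed $z$ our size bound matches that of~\cite{HJLW25}, and it does not reach the optimal bound of~\cite{HLW26}.

\subsection{Technical Overview}

The algorithm maintains a weight for every point. In each round it matches a constant fraction of the surviving inliers into pairs. Within a pair, a fair coin decides whether the smaller of the two weights is moved one way or the other. One of the two outcomes deletes a point, so the number of survivors falls geometrically. A round with $s$ pairs causes relative error about $(k\log s/s)^{1/(2z+2)}$. These errors form a geometric series dominated by the last round, which is why $n$ does not appear in the size. Three observations bound the error of a round.

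\paragraph{Handling Outliers}
By linear programming duality, it suffices to preserve sums of truncated costs $\min\{\dist(x,C),u\}^z$. The threshold $u$ behaves like one more center, and we never need to know which points are outliers.

\paragraph{Handling Far Centers}
If a pair is far from $C$ compared with its length, its two points have almost the same cost. We make the two costs equal, after which the pair contributes no error. Every other pair contributes a bounded term with a random sign.

\paragraph{Handling the Dimension}
For distances to the paired points, any center can be replaced by one of $s^{O(1/\eta^2)}$ fixed points, lifted to some height in an extra coordinate, with relative error $\eta$. Distances increase with the height, so after rounding only $s^2$ heights matter. A union bound finishes the argument.

\subsection{Other Related Work}

\paragraph{Duality and Truncation}
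The dual formula (Fact~\ref{fact:dual}) is standard. It was used for robust coresets in~\cite{HLW26}, and duality was used for capacitated coresets in~\cite{PSSW26,PSS26}. These three papers are the closest to our analysis. Ignoring differences between nearby points that are far from all centers is a familiar device~\cite{CSS21,BCJ22,PSSW26}. Preserving the weight of every cluster exactly is important in~\cite{JL25,HJLW25,PSSW26,PSS26}. The last of these also works with pairs, but in another way: it draws independent samples from a distribution on pairs and keeps both points of each.

\paragraph{Halving and Nets}
Repeated halving is classical in discrepancy theory~\cite{MWW93} and for subspace embeddings~\cite{Tal90}. Phillips~\cite{Phi13} colors matched pairs at random to obtain coresets for kernels, and moving weight between two items at a time is the basis of pivotal sampling~\cite{DT98}. Our rounds also play the role of the iterative size reduction of~\cite{BJKW21}. Lemma~\ref{lem:centers} is a variant of known nets for centers (see, e.g.,~\cite{CLS22}). Its proof is the perceptron argument~\cite{Nov62}, combined with two ideas from terminal embeddings~\cite{MMMR18,NN19}: starting at the nearest data point, and adding one coordinate. What is new, to our knowledge, is the use of repeated weight transfers in place of both the decomposition and the dimension reduction.

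\section{Preliminaries}

Throughout, $P\subset\R^d$ is a set of $n\ge m$ points and $\|\cdot\|$ is the Euclidean norm.

\paragraph{Weighted Cost Functions}
A \emph{weighting} is a function $w:P\to\R_{\ge0}$ of total weight $n$. We identify it with the weighted subset on which it is positive, and we identify $P$ with $w\equiv1$. For $f:P\to\R_{\ge0}$ and $0\le t\le n$, let
\[
\trim^{(t)}(w,f):=\min\Big\{\sum_{x\in P}v(x)f(x)^z \ :\ 0\le v\le w,\ \sum_{x\in P}v(x)=n-t\Big\}.
\]
The robust cost of a weighting is $\cost_z^{(t)}(w,C):=\trim^{(t)}(w,\dist(\cdot,C))$, as in~\cite{HJLW23}. We write $\opt_z^{(m)}(P)$ for the minimum of $\cost_z^{(m)}(P,C)$ over sets $C$ of $k$ centers.

\begin{definition}[Coreset]
A weighting $w$ is an \emph{$\eps$-coreset} for \kztC{} if $\cost_z^{(t)}(w,C)\in(1\pm\eps)\cost_z^{(t)}(P,C)$ for every set $C\subset\R^d$ of $k$ centers.
\end{definition}

\begin{definition}[$(\alpha,\beta,\gamma)$-Approximation]
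For $\alpha,\beta,\gamma\ge1$, a set $C^*\subset\R^d$ is an \emph{$(\alpha,\beta,\gamma)$-approximation} if $|C^*|\le\beta k$ and $\cost_z^{(\gamma m)}(P,C^*)\le\alpha\cdot\opt_z^{(m)}(P)$. Here $\gamma m\le n$ is an integer.
\end{definition}

\begin{fact}[Duality]\label{fact:dual}
$\displaystyle\trim^{(t)}(w,f)=\max_{u\ge0}\Big(\sum_{x\in P}w(x)\min\{f(x),u\}^z-tu^z\Big)$.
\end{fact}
\begin{proof}
For feasible $v$ and any $u\ge0$, splitting $w$ into $v$ and $w-v$ gives
\[
\sum_x w(x)\min\{f(x),u\}^z\le\sum_x v(x)f(x)^z+tu^z .
\]
Equality holds if $v$ is obtained from $w$ by deleting weight $t$ in decreasing order of $f$, and $u$ is the largest value of $f$ on the support of $v$ (or $u=0$ if $v=0$).
\end{proof}

\begin{lemma}[Hoeffding's inequality~\cite{Hoe63}]
If $\sigma\in\{\pm1\}^s$ is uniformly random and $|a_j|\le b$ for all $j$, then $\Pr[\,|\sum_j\sigma_ja_j|>\theta\,]\le2\exp(-\theta^2/(2sb^2))$ for every $\theta>0$.
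\end{lemma}

\section{Coresets for \kzmC}

The following is our main theorem. The parameter $\lambda$ only controls the dependence on $\alpha$, and the reader may take $\lambda=1$.

\begin{theorem}\label{thm:main}
Let $k,m\ge1$ be integers, $z\ge1$ and $\eps\in(0,1)$. Let $C^*$ be an $(\alpha,\beta,\gamma)$-approximation for $P$, and let $\lambda\in[1,\alpha]$. Algorithm~\ref{alg:main} computes the distances from $P$ to $C^*$ and then, in $O(n)$ further time, returns a weighted subset of size at most
\[
\gamma m+4\beta k+(2z)^{O(z)}\cdot\lambda^2k\,\eps^{-2z-2}\log(2\lambda k/\eps).
\]
With probability at least $0.9$, this subset is an $(\alpha\eps/\lambda)$-coreset for \kztC{} simultaneously for all $0\le t\le m$.
\end{theorem}

\begin{remark}\label{rem:main}
Taking $\lambda=1$ gives \cite[Theorem~3.1]{HJLW23}, with Algorithm~\ref{alg:main} in place of the algorithm there. That theorem asserts an $\alpha\eps$-coreset of size $\gamma m+2^{O(z\log z)}\beta\cdot\tilde O(k^3\eps^{-3z-2})$, in $O(nkd)$ time beyond that needed to find $C^*$. Both algorithms begin by computing the distances to $C^*$, so for both the constant in $O(nkd)$ is proportional to $\beta$.

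Taking $\lambda=\alpha$ gives an $\eps$-coreset, and $\alpha=2^{O(z)}$ is absorbed by the factor $(2z)^{O(z)}$. The informal \cite[Theorem~1.1]{HJLW23} therefore follows as it does in \cite[Appendix~A]{HJLW23}, by finding $C^*$ with the algorithm of~\cite{BVX19}. We do not reprove the guarantee of that algorithm, and Theorem~\ref{thm:main} does not depend on it.
\end{remark}

\subsection{Transfers of Weight}

The algorithm uses a single operation.

\begin{definition}[Pairing and transfer]
Let $w$ be a weighting and $\tau>0$. A \emph{$\tau$-pairing} of size $s$ consists of $2s$ distinct points $p_1,q_1,\dots,p_s,q_s\in P$ such that, with $\mu_j:=w(q_j)$,
\[
0<\mu_j\le w(p_j)\qquad\text{and}\qquad \mu_j\|p_j-q_j\|^z\le2^z\tau\qquad\text{for all } j.
\]
For $\sigma\in\{\pm1\}^s$, define $w^\sigma(p_j):=w(p_j)+\sigma_j\mu_j$ and $w^\sigma(q_j):=w(q_j)-\sigma_j\mu_j$, and let $w^\sigma$ agree with $w$ elsewhere.
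\end{definition}

Note that $w^\sigma$ is again a weighting, and that $w^\sigma(q_j)=0$ whenever $\sigma_j=+1$. The error of a transfer of size $s$ will be measured by
\[
\eta(s):=\Big(\frac{200\,\lambda^2k\ln s}{s}\Big)^{1/(2z+2)} .
\]

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Coreset Construction Algorithm}
Set
\[
K:=200\,\lambda^2k\,(10^4z^2/\eps)^{2z+2},\qquad s_0:=2K\ln K,\qquad N:=\max\{4\beta k,\ 8s_0\}.
\]
Since $\ln s_0\le2\ln K$, we have $\eta(s_0)\le\eps/(10^4z^2)$.

\begin{algorithm}[ht]
\caption{Coreset Construction by Random Transfers}\label{alg:main}
\begin{algorithmic}[1]
\Require dataset $P$, parameters $k,m,z,\eps,\lambda$, and an $(\alpha,\beta,\gamma)$-approximation $C^*$
\State assign each $x\in P$ to a nearest center of $C^*$, and let $r(x)\gets\dist(x,C^*)$
\State let $L^*$ be the $\gamma m$ points with largest $r(x)$, and set $w\gets1$ on all of $P$
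\While{$Q:=\{x\in P\setminus L^*: w(x)>0\}$ has more than $N$ points}
\State let $\Delta_w\gets\sum_{x\in Q}w(x)r(x)^z$ and $\tau\gets2\Delta_w/|Q|$; call $x\in Q$ \emph{light} if $w(x)r(x)^z\le\tau$
\State form $s\gets\lceil|Q|/8\rceil$ disjoint pairs $(p_j,q_j)$ of light points with a common center and $w(p_j)\ge w(q_j)$\label{line:pair}
\State draw $\sigma\in\{\pm1\}^s$ uniformly; set $w\gets w^{\sigma}$ if $\sum_j\sigma_j\ge0$, and $w\gets w^{-\sigma}$ otherwise
\EndWhile
\State \Return $w$
\end{algorithmic}
\end{algorithm}

\paragraph{Error Analysis}
All the geometry is in the following lemma, which does not involve $C^*$. It is proved in Section~\ref{sec:transfer}.

\begin{lemma}[Error of one transfer]\label{lem:transfer}
Fix a weighting $w$ and a $\tau$-pairing of size $s\ge3$ with $\eta:=\eta(s)\le1/(6z)$. With probability at least $1-1/s$ over a uniform $\sigma$, the following holds for both $w'\in\{w^\sigma,w^{-\sigma}\}$, every set $C$ of $k$ centers and every $0\le t\le n$:
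\[
\big|\cost_z^{(t)}(w',C)-\cost_z^{(t)}(w,C)\big|\le12z\eta\,\big(\cost_z^{(t)}(w,C)+s\tau/\lambda\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Size and time.} Consider one round. Since $|Q|>4\beta k$, we have $\tau>0$. At least $|Q|/2$ points are light, by Markov's inequality. Pairing them arbitrarily within clusters leaves at most $\beta k$ of them unpaired, and so gives at least $|Q|/8$ pairs. Thus Line~\ref{line:pair} can be carried out. Lightness gives
\begin{equation}\label{eq:light}
\mu_j\,r(p_j)^z\le\tau\qquad\text{and}\qquad\mu_j\,r(q_j)^z\le\tau .
\end{equation}
As $\|p_j-q_j\|\le r(p_j)+r(q_j)$, the pairs form a $\tau$-pairing. Also $s\tau\le\Delta_w$, because $s\le|Q|/2$.

The round takes $O(|Q|)$ time and deletes at least $s/2\ge|Q|/16$ points from $Q$. Finding $L^*$ takes linear time by selection. Hence the time after the first line is $O(n)$, and the output has at most $\gamma m+N$ points, as claimed.

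\emph{Sums over the rounds.} Counting back from the last round, the $i$-th round $(i=0,1,\dots)$ has $s\ge s_0(16/15)^i$. The function $\ln s/\sqrt s$ decreases for $s\ge s_0$, and $4z+4\le8z$, so $\eta(s)\le\eta(s_0)(s_0/s)^{1/(8z)}$. Moreover $(15/16)^{1/(8z)}\le1-1/(128z)$. Therefore every run satisfies
\begin{equation}\label{eq:sums}
\sum_{\text{rounds}}\eta(s)\le128z\,\eta(s_0)\le\frac{\eps}{52z}
\qquad\text{and}\qquad
\sum_{\text{rounds}}\frac2s\le\frac{32}{s_0}<0.1 .
\end{equation}
In particular, Lemma~\ref{lem:transfer} applies to every round.

\emph{Success probability.} A round changes $\Delta_w$ by $\pm\sum_j\sigma_j\mu_j(r(p_j)^z-r(q_j)^z)$, and by~\eqref{eq:light} each coefficient is at most $\tau$ in absolute value. By Hoeffding's inequality, the change exceeds $\eta(s)s\tau$ with probability at most $2\exp(-s\eta(s)^2/2)\le1/s$. Call the round \emph{good} if this does not happen and the conclusion of Lemma~\ref{lem:transfer} holds. Given the earlier rounds, a round fails to be good with probability at most $2/s$. By~\eqref{eq:sums}, all rounds are good with probability at least $0.9$. Assume that they are.

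\emph{Total error.} Fix $C$ and $t\le m$. Let $A_i$ and $\Delta_i$ be the values of $\cost_z^{(t)}(w,C)$ and $\Delta_w$ after $i$ rounds, and let $\eta_i$ be the value of $\eta(s)$ in the next round. With $\Phi_i:=A_i+\Delta_i/\lambda$, goodness and $s\tau\le\Delta_i$ give
\[
|A_{i+1}-A_i|\le12z\eta_i\Phi_i\qquad\text{and}\qquad\Delta_{i+1}\le(1+\eta_i)\Delta_i .
\]
Hence $\Phi_{i+1}\le(1+13z\eta_i)\Phi_i$. By~\eqref{eq:sums}, $\sum_i13z\eta_i\le\eps/4$, so $\Phi_i\le2\Phi_0$ for all $i$, and the total error is at most $\eps\Phi_0/2$. Finally,
\[
\Delta_0=\cost_z^{(\gamma m)}(P,C^*)\le\alpha\cdot\opt_z^{(m)}(P)\le\alpha\cdot\cost_z^{(t)}(P,C)=\alpha A_0 .
\]
So the total error is at most $\frac\eps2(1+\alpha/\lambda)A_0\le(\alpha\eps/\lambda)A_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:transfer}: Error Analysis of One Transfer}\label{sec:transfer}

For $y\in\R^d$ and $h\ge0$, let $\phi_{y,h}(x):=\sqrt{\|x-y\|^2+h^2}$. This is the distance from $(x,0)$ to $(y,h)$ in $\R^{d+1}$, so it is $1$-Lipschitz in $x$ and nondecreasing in $h$. The next lemma is proved in Section~\ref{sec:centers}.

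\begin{lemma}[Approximating centers]\label{lem:centers}
For every finite nonempty $X\subset\R^d$ and $\eta\in(0,1]$ there is a set $Y\subset\R^d$ with $|Y|\le(2|X|)^{17/\eta^2}$ and the following property. For every $c\in\R^d$ there are $y\in Y$ and $h\ge0$ such that $\phi_{y,h}(x)\in(1\pm\eta)\|x-c\|$ for all $x\in X$.
\end{lemma}

The hypotheses of Lemma~\ref{lem:transfer} imply $s\ge200$ and $\lambda\eta^{-z-1}\le\sqrt s$. Let $X$ be the set of the $2s$ paired points, and take $Y$ from Lemma~\ref{lem:centers}, so that $|Y|\le s^{34/\eta^2}$. Let $\mathcal F$ consist of the functions on $X$ of the form
\[
\min\{\phi_{y_1,h_1},\dots,\phi_{y_k,h_k},u\},\qquad y_1,\dots,y_k\in Y,\quad h_1,\dots,h_k,u\ge0 .
\]
All of them are $1$-Lipschitz. Give the $j$-th pair the \emph{cap} $\kappa_j:=(\tau/\mu_j)^{1/z}/\eta$, so that
\begin{equation}\label{eq:cap}
\|p_j-q_j\|\le2\eta\kappa_j\qquad\text{and}\qquad\mu_j\kappa_j^z=\tau\eta^{-z}.
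\end{equation}
For any $f:X\to\R_{\ge0}$ and $x\in\{p_j,q_j\}$, write $\bar f(x):=\mu_j\min\{f(x),\kappa_j\}^z$.

\begin{lemma}\label{lem:signs}
With probability at least $1-1/s$, every $f\in\mathcal F$ satisfies
\[
\Big|\sum_{j=1}^s\sigma_j\big(\bar f(p_j)-\bar f(q_j)\big)\Big|\le3z\eta\,s\tau/\lambda .
\]
\end{lemma}

\begin{proof}
Let $\hat f$ be $\bar f$ rounded down to a multiple of $\eta\tau/\lambda$. We first count the vectors $\hat f$. Fix $y$ and let $h$ grow. Each of the $2s$ coordinates of $\hat\phi_{y,h}$ is nondecreasing and lies in $[0,\tau\eta^{-z}]$, so it changes at most $\lambda\eta^{-z-1}\le\sqrt s$ times. Hence $\hat\phi_{y,h}$ takes at most $2s^{3/2}+1\le s^2$ values. The same holds for the constant function $u$ as $u$ grows. The map $f\mapsto\hat f$ commutes with pointwise minima, so
\[
|\{\hat f:f\in\mathcal F\}|\le(|Y|s^2)^k\,s^2\le s^{38k/\eta^2}.
\]

Now fix $f\in\mathcal F$. It is $1$-Lipschitz, and $a\mapsto a^z$ is $z\kappa_j^{z-1}$-Lipschitz on $[0,\kappa_j]$. So~\eqref{eq:cap} gives
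\[
|\bar f(p_j)-\bar f(q_j)|\le\mu_j\cdot z\kappa_j^{z-1}\cdot2\eta\kappa_j=2z\eta^{1-z}\tau .
\]
Rounding changes this difference by at most $\eta\tau/\lambda$, so $|\hat f(p_j)-\hat f(q_j)|\le3z\eta^{1-z}\tau$. By Hoeffding's inequality and the definition of $\eta$,
\[
\Pr\Big[\,\Big|\sum_j\sigma_j\big(\hat f(p_j)-\hat f(q_j)\big)\Big|>2z\eta\,s\tau/\lambda\Big]
\le2\exp\Big(-\frac{2s\eta^{2z}}{9\lambda^2}\Big)\le2s^{-44k/\eta^2}.
\]
A union bound over the vectors $\hat f$ leaves failure probability at most $2s^{-6}\le1/s$. Undoing the rounding adds at most $\eta\,s\tau/\lambda$ to the sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Assume the event of Lemma~\ref{lem:signs}, and fix $w'$, $C$ and $t$. Apply Lemma~\ref{lem:centers} to each center of $C$. This gives a function $f=\min_{i\le k}\phi_{y_i,h_i}$ with $f\in(1\pm\eta)\dist(\cdot,C)$ on $X$. We now make the two values of each far pair equal. Put
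\[
b_j:=\max\big\{\kappa_j,\ \min\{f(p_j),f(q_j)\}\big\},\qquad
g(x):=\begin{cases}\min\{f(x),b_j\}&\text{if }x\in\{p_j,q_j\},\\ \dist(x,C)&\text{if }x\in P\setminus X.\end{cases}
\]
For $x\in\{p_j,q_j\}$, the first part of~\eqref{eq:cap} gives $f(x)\le(1+2\eta)b_j$, so $f(x)/(1+2\eta)\le g(x)\le f(x)$. Thus $(1-3\eta)\dist(\cdot,C)\le g\le(1+\eta)\dist(\cdot,C)$ on all of $P$. Since $z\eta\le1/6$, this yields $g^z\in(1\pm3z\eta)\dist(\cdot,C)^z$, and therefore
\begin{equation}\label{eq:mult}
\trim^{(t)}(v,g)\in(1\pm3z\eta)\cost_z^{(t)}(v,C)\qquad\text{for every weighting }v.
\end{equation}

For $u\ge0$, let $f_u:=\min\{f,u\}\in\mathcal F$. For every $j$ we have
\[
\mu_j\big(\min\{g(p_j),u\}^z-\min\{g(q_j),u\}^z\big)=\bar f_u(p_j)-\bar f_u(q_j).
\]
Indeed, if $b_j=\kappa_j$ this is the definition of $\bar f_u$. Otherwise $f(p_j),f(q_j)\ge b_j>\kappa_j$, and both sides are zero. Multiplying by $\sigma_j$, summing over $j$ and applying Lemma~\ref{lem:signs}, we get
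\[
\Big|\sum_{x\in P}\big(w'(x)-w(x)\big)\min\{g(x),u\}^z\Big|\le3z\eta\,s\tau/\lambda\qquad\text{for all }u\ge0 .
\]
By Fact~\ref{fact:dual}, the same bound holds for $|\trim^{(t)}(w',g)-\trim^{(t)}(w,g)|$. Write $A:=\cost_z^{(t)}(w,C)$ and $A':=\cost_z^{(t)}(w',C)$. Then~\eqref{eq:mult} gives
\[
|A'-A|\le3z\eta\,(A+A'+s\tau/\lambda).
\]
Substituting $A'\le A+|A'-A|$ and using $3z\eta\le1/2$, we conclude that $|A'-A|\le12z\eta\,(A+s\tau/\lambda)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:centers}: Approximating Centers}\label{sec:centers}

\begin{proof}[Proof of Lemma~\ref{lem:centers}]
A \emph{move} replaces a point $y$ by $y\pm\frac\eta8(x-y)$ for some $x\in X$. Let $Y$ be the set of points reachable from $X$ in at most $M:=\lfloor16/\eta^2\rfloor$ moves. Then $|Y|\le|X|\sum_{i=0}^M(2|X|)^i\le(2|X|)^{17/\eta^2}$.

Given $c$, let $\rho:=\dist(c,X)$, and start at a point $y\in X$ with $\|c-y\|=\rho$. As long as some $x\in X$ satisfies
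\begin{equation}\label{eq:violate}
2\,|\langle x-y,c-y\rangle|>\eta\|x-c\|^2,
\end{equation}
make a move with this $x$ and with the sign of the inner product. If $\|c-y\|\le\rho$ before the move, then $\|x-y\|\le2\|x-c\|$, and the move lowers $\|c-y\|^2$ by
\[
\frac\eta4|\langle x-y,c-y\rangle|-\frac{\eta^2}{64}\|x-y\|^2>\frac{\eta^2}{16}\|x-c\|^2\ge\frac{\eta^2}{16}\rho^2 .
\]
So $\|c-y\|\le\rho$ throughout, and the process stops after at most $M$ moves, at some $y\in Y$. Let $h:=\|c-y\|$. For every $x\in X$, inequality~\eqref{eq:violate} now fails, and hence
\[
\phi_{y,h}(x)^2=\|x-c\|^2+2\langle x-y,c-y\rangle\in(1\pm\eta)\|x-c\|^2 .
\]
Taking square roots completes the proof.
\end{proof}

\begin{thebibliography}{MMMR18}

\bibitem[BCJ$^+$22]{BCJ22}
V.~Braverman, V.~Cohen-Addad, S.~H.-C. Jiang, R.~Krauthgamer, C.~Schwiegelshohn, M.~B. Toftrup, and X.~Wu.
The power of uniform sampling for coresets. In \emph{FOCS}, 2022.

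\bibitem[BJKW21]{BJKW21}
V.~Braverman, S.~H.-C. Jiang, R.~Krauthgamer, and X.~Wu.
Coresets for clustering in excluded-minor graphs and beyond. In \emph{SODA}, 2021.

\bibitem[BVX19]{BVX19}
A.~Bhaskara, S.~Vadgama, and H.~Xu.
Greedy sampling for approximate clustering in the presence of outliers. In \emph{NeurIPS}, 2019.

\bibitem[CKMN01]{CKMN01}
M.~Charikar, S.~Khuller, D.~M. Mount, and G.~Narasimhan.
Algorithms for facility location problems with outliers. In \emph{SODA}, 2001.

\bibitem[CLS$^+$22]{CLS22}
V.~Cohen-Addad, K.~G. Larsen, D.~Saulpic, C.~Schwiegelshohn, and O.~A. Sheikh-Omar.
Improved coresets for Euclidean $k$-means. In \emph{NeurIPS}, 2022.

\bibitem[CSS21]{CSS21}
V.~Cohen-Addad, D.~Saulpic, and C.~Schwiegelshohn.
A new coreset framework for clustering. In \emph{STOC}, 2021.

\bibitem[DT98]{DT98}
J.-C. Deville and Y.~Till\'e.
Unequal probability sampling without replacement through a splitting method. \emph{Biometrika}, 85, 1998.

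\bibitem[HJLW23]{HJLW23}
L.~Huang, S.~H.-C. Jiang, J.~Lou, and X.~Wu.
Near-optimal coresets for robust clustering. In \emph{ICLR}, 2023. Numbering refers to arXiv:2210.10394.

\bibitem[HJLW25]{HJLW25}
L.~Huang, Z.~Jiang, Y.~Li, and X.~Wu.
Towards tight robust coresets for $k$-medians clustering. arXiv:2507.11260, 2025.

\bibitem[HLLW25]{HLLW25}
L.~Huang, J.~Li, P.~Lu, and X.~Wu.
Coresets for constrained clustering: General assignment constraints and improved size bounds. In \emph{SODA}, 2025.

\bibitem[HLW26]{HLW26}
P.~Huang, Y.~Li, and X.~Wu.
Near-tight robust coresets for clustering in Euclidean spaces. arXiv:2611.34063, 2026.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[JL25]{JL25}
S.~H.-C. Jiang and J.~Lou.
Coresets for robust clustering via black-box reductions to vanilla case. In \emph{ICALP}, 2025.

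\bibitem[MMMR18]{MMMR18}
S.~Mahabadi, K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
Nonlinear dimension reduction via outer bi-Lipschitz extensions. In \emph{STOC}, 2018.

\bibitem[MWW93]{MWW93}
J.~Matou\v{s}ek, E.~Welzl, and L.~Wernisch.
Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica}, 13, 1993.

\bibitem[NN19]{NN19}
S.~Narayanan and J.~Nelson.
Optimal terminal dimensionality reduction in Euclidean space. In \emph{STOC}, 2019.

\bibitem[Nov62]{Nov62}
A.~B.~J. Novikoff.
On convergence proofs on perceptrons. In \emph{Symposium on the Mathematical Theory of Automata}, 1962.

\bibitem[Phi13]{Phi13}
J.~M. Phillips.
$\eps$-samples for kernels. In \emph{SODA}, 2013.

\bibitem[PSS26]{PSS26}
M.~Prabhu, C.~Schwiegelshohn, and S.~Shyam.
The price of capacities for clustering coresets. arXiv:2612.07399, 2026.

\bibitem[PSSW26]{PSSW26}
M.~Prabhu, C.~Schwiegelshohn, S.~Shyam, and E.~Waingarten.
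Coresets for capacitated clustering via dual concentration. arXiv:2611.09600, 2026.

\bibitem[Tal90]{Tal90}
M.~Talagrand.
Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.}, 108, 1990.

\end{thebibliography}

\end{document}
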